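\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cc}{\mathfrak C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Err}{\mathrm{Err}}

\title[Degenerate Cahn-Hilliard systems on bounded domains]
{Local asymptotics for degenerate nonlocal Cahn-Hilliard systems on bounded domains with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
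We consider a nonlocal Cahn-Hilliard system with cross-diffusion and degenerate mobility, whose local limit was obtained by Davoli, Marino, Pietschmann and Zamponi on the torus for initial data in $H^2$. We prove existence and nonlocal-to-local convergence both on the torus and on bounded $C^2$ domains, for all measurable initial volume fractions, with no bound on the initial energy. The kernels are radial and integrable; on planar domains they are also assumed to be nonincreasing. The limit satisfies a Neumann condition which is absent from the nonlocal problem. The proof rests on a G\aa rding inequality for the nonlocal operator that holds up to the boundary, and on an approximate entropy that gives a smoothing estimate uniform in the interaction range $\eps$. As long as the local problem has a smooth positive solution, we obtain convergence at rate $\eps^{1/2}$ on domains and at the optimal rate $\eps^2$ on the torus.
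\end{abstract}

\maketitle

\section{Introduction}

Let $u=(u_0,\dots,u_n)$ collect the volume fractions of $n+1$ species which fill a region $\Om$, so that $u_i\ge0$ and $\sum_iu_i=1$. This paper is concerned with the system
\begin{equation}\label{NL}
\partial_tu=\dv(M(u)\nabla\mu),\qquad \mu=\ln u-Au+\cc B_\eps u,
\end{equation}
with periodic or no-flux boundary conditions. The logarithm is taken componentwise, the mobility $M$ degenerates where a species is absent, $A$ and $\cc$ are constant matrices, and
\[
B_\eps v(x)=\int_\Om K_\eps(x-y)\,(v(x)-v(y))\dd y
\]
describes interactions of range $\eps$. As $\eps\to0$ one expects to find the fourth-order system
\begin{equation}\label{L}
\partial_tu=\dv(M(u)\nabla\mu),\qquad \mu=\ln u-Au-\cc\Delta u,
\end{equation}
with the no-flux condition and with a second boundary condition, $\partial_\nu u=0$, that has no counterpart in \eqref{NL}. For $n=1$, these are the equations with mobility $u(1-u)$ and logarithmic potential of Giacomin and Lebowitz \cite{GL} and of Elliott and Garcke \cite{EG}. We first recall what is known about this limit.

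\subsubsection*{Cross-diffusion systems with Cahn-Hilliard terms}
Weak solutions of local multicomponent systems with degenerate mobility were constructed in \cite{EG2,EMP,HJT}, and weak-strong uniqueness for a Maxwell-Stefan variant was shown in \cite{HJT}. System \eqref{NL} was introduced by Davoli, Marino, Pietschmann and Zamponi \cite{DMPZ}, whose work is the closest to ours. On the torus of dimension two or three, they construct solutions for data in $H^1$. For a fixed datum in $H^2$, they prove that solutions obeying certain uniform bounds converge, along a subsequence, to a solution of \eqref{L}.

\subsubsection*{Local limits with constant mobility}
For the scalar equation with constant mobility, the limit was established on the torus in \cite{MRST,DRST} and on bounded domains in \cite{DST,DST2}. Abels and Hurm \cite{AH} obtained a rate of convergence; see \cite{AT,AHK} for anisotropic kernels. Here the dissipation controls $\nabla\mu$ in $L^2$. This leads to a bound for $B_\eps u$ in $L^2$, and thereby to the Neumann condition.

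\subsubsection*{Local limits with degenerate mobility}
Elbar and Skrzeczkowski treated the mobilities $u$ and $u(1-u)$ in \cite{ES1,ES2}, and systems with mobilities $u_i$ were treated in \cite{CES}. Like \cite{DMPZ}, these works are set on the torus, where $B_\eps$ commutes with derivatives. They require bounded initial energy and give no rate. The case of a bounded domain is posed as an open problem in the introduction of \cite{ES1}, where two obstacles are identified: the second-order estimate coming from the entropy is lost, and no bound on $\|B_\eps u\|_{L^2}$ is available to recover the Neumann condition.

\subsection*{Contribution and structure of the paper}
We strengthen the convergence theorem of \cite{DMPZ} in three directions.
\begin{itemize}
\item[(a)] \emph{Bounded domains.} We prove the second-order estimate and the bound on $B_\eps u$ up to the boundary of any bounded $C^2$ domain. This answers the question of \cite{ES1} for the volume-filling mobility with logarithmic potential, and is, to our knowledge, new already for $n=1$.
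\item[(b)] \emph{Arbitrary data.} The initial volume fractions need only be measurable, and may depend on $\eps$ and oscillate. The result applies to every weak solution of \eqref{NL}.
\item[(c)] \emph{Rates.} While \eqref{L} has a smooth positive solution, the whole family converges to it with an explicit rate, which is optimal on the torus.
\end{itemize}

As in \cite{EMP,DMPZ}, second-order information is extracted from the dissipation by pairing $\nabla\mu$ with $\nabla u$. On a domain, the commutator of $\nabla$ and $B_\eps$ is a boundary term of the same order as the main term. We therefore pair $\nabla\mu$ with $Q\nabla u$, where $Q$ gives a large weight to the tangential directions. These directions commute with $B_\eps$ to leading order, as in classical elliptic boundary regularity. What is left is a one-dimensional form in the normal direction, and it has a sign. For (b), the energy dissipation alone gives a decay of order $1/t$, which just fails to identify the initial datum of the limit. We gain a power of $t$ from an approximate entropy $\sum_i\gamma_i(u)u_i\ln u_i$, with weights adapted to the mobility.

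Some questions remain open. On planar domains we need a radially nonincreasing kernel. Our argument uses the logarithmic term, so it does not cover the model of \cite{ES1} itself, which has mobility $u$ and a smooth potential. Outside the setting of (c) we pass to subsequences, since uniqueness for \eqref{L} is not known.

Section~\ref{s2} contains the assumptions and the statements. Section~\ref{s3} deals with the linear operator $B_\eps$. Solutions of \eqref{NL} are constructed and estimated in Section~\ref{s4}, and the limit $\eps\to0$ is carried out in Section~\ref{s5}.

\section{Setting and main results}\label{s2}

\subsection{The model}
Let $d\ge2$, $n\ge1$ and $T>0$. The set $\Om$ is either the torus $\mathbb T^d$ or a bounded connected open subset of $\R^d$ with $C^2$ boundary $\Gamma$. On the torus $\Gamma=\emptyset$, and everything referring to the boundary is to be omitted. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Om)$, $\|\cdot\|_Z$ for the norm of $L^2(Z)$, and $\BB_r$ for open balls. Let $\A$ be the set of measurable maps from $\Om$ to the simplex $\{u\in[0,1]^{n+1}:\sum_iu_i=1\}$.

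The matrix $A$ is symmetric, and $\cc$ is symmetric and positive definite. The mobility is given by
\[
(M(u)\xi)_i=\sum_{j=0}^nL_{ij}u_iu_j(\xi_i-\xi_j),\qquad L_{ij}=L_{ji}>0 .
\]
The diagonal coefficients do not affect $M$, and we set $L_{ii}=1$. A kernel $K$ is called \emph{$\eps$-admissible} if
\begin{itemize}
\item[(K1)] $K\in L^1(\R^d)$ is nonnegative and radial, vanishes outside $\BB_\eps$, and $\int K(z)|z|^2\dd z=2d$;
\item[(K2)] if $d=2$ and $\Gamma\ne\emptyset$, then $K$ is radially nonincreasing.
\end{itemize}
No smoothness or scaling structure is required. The kernels of \cite{DMPZ} are admissible on the torus and on every bounded $C^2$ domain of $\R^3$.

Throughout, $K_\eps$ is $\eps$-admissible, and the index $\eps$ is dropped when it is fixed. We set
\[
\E_\eps(v)=(v,B_\eps v)=\frac12\iint_{\Om\times\Om}K_\eps(x-y)|v(x)-v(y)|^2\dd x\dd y .
\]
By the theorem of Bourgain, Brezis and Mironescu \cite{BBM} (see also \cite{Ponce}), every $v\in H^1(\Om)$ satisfies
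\begin{equation}\label{BBM}
\E_\eps(v)\le C_\Om\|\nabla v\|^2,\qquad \lim_{\eps\to0}\E_\eps(v)=\|\nabla v\|^2 .
\end{equation}
With $h(u)=\sum_iu_i\ln u_i$, the nonlocal energy is
\[
E_\eps(u)=\int_\Om\Big(h(u)-\frac12u\cdot Au\Big)\dd x+\frac12(u,\cc B_\eps u).
\]
The local energy $E_0$ has $\frac12(\nabla u,\cc\nabla u)$ as its last term. We put $q=\cc B_\eps u-Au$ in the nonlocal case and $q=-\cc\Delta u-Au$ in the local one. The flux $J=M(u)\nabla\mu$ and the dissipation are then
\begin{gather}
J_i=\sum_jL_{ij}F_{ij},\qquad F_{ij}=u_j\nabla u_i-u_i\nabla u_j+u_iu_j\nabla(q_i-q_j),\label{flux}\\
D=\frac12\sum_{i,j}L_{ij}\int_\Om\frac{|F_{ij}|^2}{u_iu_j}\dd x,\notag
\end{gather}
with the convention $0/0=0$.

\subsection{Weak solutions and statement of the results}
We shall see that $B_\eps$ is bounded on $H^1(\Om)$ for small $\eps$. Hence the nonlocal flux is square integrable whenever $u\in\A\cap H^1$, and on the torus the next definition is that of \cite{DMPZ}.

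\begin{definition}[Nonlocal system]\label{dNL}
A solution of \eqref{NL} with datum $u^0\in\A$ is a map $u\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ with values in $\A$ such that $u(0)=u^0$ and, for a.e.\ $t$,
\begin{equation}\label{weak}
\langle\partial_tu_i,\varphi\rangle=-(J_i,\nabla\varphi)\qquad\text{for all }\varphi\in H^1(\Om),\ i=0,\dots,n .
\end{equation}
\end{definition}

\begin{theorem}\label{T1}
There are $\eps_0,C>0$, depending only on $\Om,T,n,L,A,\cc$, with the following property. For $\eps\le\eps_0$, every $\eps$-admissible kernel and every $u^0\in\A$, system \eqref{NL} has a solution. Every solution satisfies $\frac{\mathrm d}{\mathrm dt}E_\eps(u)=-D$ and, for $0<t\le T$,
\begin{gather}
\E_\eps(u(t))+\int_t^T\big(D+\|\nabla u\|^2+\|B_\eps u\|^2\big)\le C\min\big\{t^{-8/9},\,1+\E_\eps(u^0)\big\},\label{smooth}\\
\int_0^t\|F_{ij}\|\le Ct^{1/18}.\label{trace0}
\end{gather}
\end{theorem}

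The restriction on $\eps$ serves, as in the a priori estimates of \cite{DMPZ}, to absorb lower-order terms such as the one containing $A$. We do not claim that the exponent $8/9$ is optimal. What matters is that it is smaller than one.

\begin{definition}[Local system]\label{dL}
A solution of \eqref{L} with datum $u^0\in\A$ is a map $u\in W^{1,1}(0,T;(H^1)')$ with values in $\A$, together with fields $F_{ij}\in L^1(0,T;L^2)$, such that $u(0)=u^0$ and:
\begin{itemize}
\item[(i)] $u\in L^\infty(t_0,T;H^1)\cap L^2(t_0,T;H^2)$ and $F_{ij}\in L^2(t_0,T;L^2)$ for every $t_0>0$;
\item[(ii)] $\partial_\nu u=0$ on $\Gamma$ for a.e.\ $t$;
\item[(iii)] for a.e.\ $t$, \eqref{weak} holds with $J_i=\sum_jL_{ij}F_{ij}$, and every $\eta\in C^1(\overline\Om;\R^d)$ tangent to $\Gamma$ satisfies
\begin{equation}\label{Fweak}
(F_{ij},\eta)=(u_j\nabla u_i-u_i\nabla u_j,\eta)-\big(q_i-q_j,\dv(u_iu_j\eta)\big).
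\end{equation}
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{T2}
Let $\eps\to0$ along a sequence, and let $u_\eps$ be any solutions of \eqref{NL} with $\eps$-admissible kernels and data $u_\eps^0\in\A$. Suppose that $u_\eps^0\rightharpoonup u^0$ weakly in $L^2(\Om)$. Then there is a solution $u$ of \eqref{L} with datum $u^0$ such that, along a subsequence and for every $t_0>0$,
\begin{gather*}
u_\eps\to u\quad\text{strongly in }C([0,T];(H^1)')\cap C([t_0,T];L^2)\cap L^2(t_0,T;H^1),\\
B_\eps u_\eps\rightharpoonup-\Delta u,\quad F_{\eps,ij}\rightharpoonup F_{ij}\quad\text{weakly in }L^2(t_0,T;L^2).
\end{gather*}
Moreover, $E_0(u(t))+\int_s^tD\le E_0(u(s))$ for a.e.\ $s>0$ and all $t>s$.

If $\sup_\eps\E_\eps(u_\eps^0)<\infty$, one can take $t_0=0$ here and in Definition~\ref{dL}. If also $E_\eps(u_\eps^0)\to E_0(u^0)$, one can take $s=0$. Both conditions hold when $u_\eps^0=u^0\in H^1(\Om)$.
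\end{theorem}

In particular, \eqref{L} has a solution for every $u^0\in\A$. To state the rates, let $\omega_\eps=\eps^2$ on the torus and $\omega_\eps=\eps^{1/2}$ otherwise.

\begin{theorem}\label{T3}
Let $U\in C^1([0,T];C^5(\overline\Om))$, with values in $\A$ and $\min_iU_i>0$ on $[0,T]\times\overline\Om$, be a classical solution of \eqref{L} with $\partial_\nu U=0$ and no flux through $\Gamma$. There are $\eps_1,C>0$ such that, for $\eps\le\eps_1$ and every solution $u_\eps$ of \eqref{NL}, the difference $w=u_\eps-U$ satisfies
\begin{multline}\label{rate}
\sup_{[0,T]}\big(\|w\|^2+\E_\eps(w)\big)+\int_0^T\big(\|\nabla w\|^2+\|B_\eps u_\eps+\Delta U\|^2\big)\\
\le C\big(\|w(0)\|^2+\E_\eps(w(0))+\omega_\eps^2\big).
\end{multline}
If $\Om=\mathbb T^d$, $K_\eps=\eps^{-d-2}K_1(\cdot/\eps)$, and $u_\eps^0=U(0)$ is not constant, then
\[
\liminf_{\eps\to0}\eps^{-2}\|u_\eps-U\|_{L^2(0,T;L^2)}>0 .
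\]
\end{theorem}

\section{Estimates for the nonlocal operator}\label{s3}

In this section $r\le\eps\le r_0$, where $r_0$ is small. The number $r_0$ and all constants depend only on $\Om$, unless indicated otherwise.

\subsection{Elementary kernels and boundary patches}
We call an $r$-admissible kernel \emph{elementary of range $r$} if it is constant on $\BB_r$ or vanishes on $\BB_{r/2}$. Every $\eps$-admissible kernel is an average
\begin{equation}\label{mix}
K=\int K^r\,\pi(\mathrm dr)
\end{equation}
of elementary kernels $K^r$, with $\pi$ a probability measure on $(0,\eps]$. This follows from the layer-cake formula in the case covered by (K2), and from a decomposition into dyadic annuli otherwise. We fix such a representation and denote by $B^r,\E^r$ the objects associated with $K^r$. An elementary kernel satisfies
\begin{equation}\label{mass}
cr^{-2}\le\int_{|z|\ge r/2}K^r\le\|K^r\|_{L^1}\le Cr^{-2}.
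\end{equation}
Thus $\int r^{-2}\dd\pi\le C\|K\|_{L^1}$. Its marginal is, for $s>0$,
\[
k(s)=\int_{\R^{d-1}}K^r(z',s)\dd z'=|\mathbb S^{d-2}|\int_s^\infty K^r(\rho)(\rho^2-s^2)^{\frac{d-3}2}\rho\dd\rho .
\]
If $\Gamma\ne\emptyset$, then
\begin{equation}\label{marg}
k\text{ is nonincreasing},\qquad k\le Cr^{-3},\qquad \int_0^rs\,k(s)\dd s\ge\frac1r .
\end{equation}
For $d\ge3$ the first two properties follow from the formula for $k$. For $d=2$ they hold because $k=cr^{-4}(r^2-s^2)_+^{1/2}$; this is the only role of (K2). The third follows from $\int_0^rs^2k=1$.

Let $s(x)$ be the distance to $\Gamma$ and $\Sigma_\rho=\{x\in\Om:s(x)<\rho\}$. In a fixed collar of $\Gamma$ we use the $C^1$ coordinates $x=p+sN(p)$, where $p=p(x)\in\Gamma$ and $N$ is the inner normal. On $\Sigma_{2r}$ we have $\mathrm dx=(1+O(r))\dd s\dd S(p)$. Extend $N$ to a Lipschitz field on $\overline\Om$ that equals $\nabla s$ in the collar, and let $P=\mathrm{Id}-N\otimes N$. On the torus we take $N=0$.

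Choose a maximal $r$-separated set $\{p_\alpha\}\subset\Gamma$, and define $\Gamma_\alpha^*=\Gamma\cap\BB_{4r}(p_\alpha)$ and
\[
Z_\alpha=\{x\in\Sigma_r:|p(x)-p_\alpha|<r\},\qquad Z_\alpha^*=\{x\in\Sigma_{2r}:p(x)\in\Gamma_\alpha^*\}.
\]
The sets $Z_\alpha$ cover $\Sigma_r$, and the sets $Z_\alpha^*$ have bounded overlap. Every point of $\overline\Om$ within distance $r$ of $Z_\alpha$ lies in the closure of $Z_\alpha^*$. After dilation by $1/r$, the sets $\Gamma_\alpha^*$ and $Z_\alpha^*$ are uniformly bi-Lipschitz images of a fixed disc and a fixed cylinder. The scaled Poincar\'e and trace inequalities therefore hold on them with uniform constants. We denote by $(f)_Z$ the mean of $f$ over $Z$.

The first lemma collects inequalities of the type studied in \cite{BBM,Ponce}, in the scaled form that we need.

\begin{lemma}\label{poinc}
Let $K$ be elementary of range $r$, let $f\in L^2(\Om)$ and $v\in H^1(\Om)$. Then
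\begin{gather}
\sum_\alpha\|f-(f)_{Z_\alpha^*}\|_{Z_\alpha^*}^2\le Cr^2\E(f),\label{P1}\\
r^{-1}\|f\|_{\Sigma_{2r}}^2\le C\|f\|\big(\|f\|+\E(f)^{1/2}\big),\label{P2}\\
\|\nabla v\|^2\le C\E(v)+Cr^2\E(\nabla v).\label{P3}
\end{gather}
Moreover, there is a linear map $f\mapsto\bar f\in H^1(\Om)$, depending only on $r$, such that
\begin{equation}\label{P4}
\|\bar f\|\le C\|f\|,\qquad r^{-2}\|f-\bar f\|^2+\|\nabla\bar f\|^2\le C\E(f).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{osc}
r^{-d}\iint_{\Om^2\cap\{|x-y|<20r\}}|f(x)-f(y)|^2\le Cr^2\E(f).
\end{equation}
By \eqref{mass} it suffices to bound the left-hand side, for each $\rho\in[r/2,r]$, by a constant times
\[
S_\rho=\int_{\mathbb S^{d-1}}\int_{\Om\cap(\Om-\rho\theta)}|f(x+\rho\theta)-f(x)|^2\dd x\dd\theta .
\]
For $x\in\Om$ there is a cap $\mathcal C=\{\theta\in\mathbb S^{d-1}:\theta\cdot e>1/2\}$ such that $y+\rho\theta\in\Om$ for all $y\in\Om\cap\BB_{3r}(x)$ and $\theta\in\mathcal C$. As $d\ge2$, the map $(\theta_1,\theta_2)\mapsto\theta_1+\theta_2$ is a submersion where $\theta_1\ne\pm\theta_2$. Hence the image of the surface measure of $\mathcal C^2$ has density at least $c$ on some ball $\BB_{2c}(e')$, with $c=c(d)>0$.

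Let $y\in\Om$ with $|x-y|<c\rho$. Comparing $f(x)$ and $f(y)$ with the values of $f$ on $\BB_{c\rho}(x+\rho e')$, we obtain $|f(x)-f(y)|^2\le C(H(x)+H(y))$. Here $H(x)$ is the integral of $|f(x+\rho\theta_1+\rho\theta_2)-f(x)|^2$ over those $(\theta_1,\theta_2)$ for which both steps end in $\Om$. Since $\int_\Om H\le CS_\rho$, this gives the required bound for the pairs with $|x-y|<c\rho$. A pair with $|x-y|<20r$ is joined in $\Om$ by a bounded number of steps shorter than $c\rho/3$. Averaging each intermediate point over its $c\rho/3$-neighbourhood in $\Om$, which has volume at least $c'r^d$, proves \eqref{osc}.

Estimate \eqref{P1} is immediate from \eqref{osc}. So is \eqref{P4}, if we set
\[
\bar f(x)=\int_\Om\chi\Big(\frac{x-y}r\Big)f(y)\dd y\Big/\int_\Om\chi\Big(\frac{x-y}r\Big)\dd y
\]
with a standard mollifier $\chi$. The trace inequality on the surfaces parallel to $\Gamma$ gives $\|\bar f\|_{\Sigma_{2r}}^2\le Cr\|\bar f\|\|\bar f\|_{H^1}$. Also $\|f-\bar f\|^2\le Cr\|f\|\E(f)^{1/2}$, and \eqref{P2} follows.

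For \eqref{P3}, cover $\Om$ with bounded overlap by the $Z_\alpha^*$ and by balls of radius $r/2$ contained in $\Om$. If $Z$ is one of these sets and $b=(\nabla v)_Z$, Poincar\'e's inequality gives
\[
r\|b\|_Z\le C\|b\cdot x-(b\cdot x)_Z\|_Z\le C\|v-(v)_Z\|_Z+Cr\|\nabla v-b\|_Z .
\]
Square, sum over $Z$, and apply \eqref{osc} to $v$ and to $\nabla v$.
\end{proof}

\begin{lemma}\label{moments}
Let $K$ be elementary of range $r$, and let $x=p+sN(p)\in\Sigma_r$. Then
\begin{gather}
\int_\Gamma K(x-y)\dd S(y)=(1+O(r))k(s),\qquad \Big|\int_\Gamma K(x-y)(y-p)\dd S(y)\Big|\le\frac Cr,\label{M1}\\
\Big|b\cdot\int_\Om K(x-y)(y-x)\dd y\Big|\le\frac Cr|b\cdot N(x)|+C|b|\qquad(b\in\R^d).\label{M2}
\end{gather}
\end{lemma}

\begin{proof}
Take coordinates with $p=0$ and $N(p)=e_d$. Near $p$, the boundary is a graph $y=(\rho\theta,\phi(\rho\theta))$, $\theta\in\mathbb S^{d-2}$, with $|\phi|\le C\rho^2$ and $|\nabla\phi|\le C\rho$. We have $|x-y|^2=s^2+\sigma^2$, where $\sigma^2=\rho^2+\phi^2-2s\phi$. For $\rho\le2r$, both $\sigma/\rho$ and $\partial_\rho\sigma$ are $1+O(r)$. Therefore
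\[
\mathrm dS=(1+O(r))\sigma^{d-2}\dd\sigma\dd\theta,\qquad y-p=(\sigma\theta,0)+O(r^2).
\]
This gives \eqref{M1}, because $\theta$ has mean zero and $k\le Cr^{-3}$.

Next, $K(z)z=-\nabla\Phi(z)$ with $\Phi(z)=\int_{|z|}^\infty K(\rho)\rho\dd\rho$. Hence the vector integral in \eqref{M2} equals $\int_\Gamma\Phi(y-x)N(y)\dd S(y)$. The same change of variables shows that $\int_\Gamma\Phi(y-x)\dd S\le C\int K|z|\le C/r$. Since $N(y)=N(x)+O(r)$ on the support, \eqref{M2} follows.
\end{proof}

\subsection{A G\aa rding inequality}
For $v\in H^1(\Om)$ and a kernel as in \eqref{mix}, define
\[
G^r(v)=\|\nabla v\|^2+\E^r(\nabla v)+r^{-2}\|N\cdot\nabla v\|_{\Sigma_r}^2,\qquad G(v)=\int G^r(v)\,\pi(\mathrm dr)<\infty .
\]
The form $G$ is a nonlocal substitute for the squared $H^2$ norm. Its last term penalizes the failure of the Neumann condition.

\begin{proposition}\label{garding}
There is $\Lambda\ge1$, depending only on $\Om$, such that the following holds with $Q=\mathrm{Id}+\Lambda P^2$. For every $\eps$-admissible $K$ and every $v\in H^1(\Om)$, we have $\|\nabla Bv\|\le C\|K\|_{L^1}\|\nabla v\|$ and
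\begin{gather}
(Q\nabla v,\nabla Bv)\ge c\,G(v)-C\|\nabla v\|^2,\label{G1}\\
\|Bv\|^2\le C\,G(v),\label{G2}\\
\|\nabla v\|^2\le C\|v\|G(v)^{1/2}+C\eps^2G(v),\qquad \|\nabla v\|^2\E(v)\le C\|v\|^2G(v).\label{G3}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{mix} and Jensen's inequality, we may assume that $K$ is elementary of range $r$ and that $G=G^r$. By density we may assume $v\in C^1(\overline\Om)$. Put
\[
g=\nabla v,\qquad X=\|N\cdot g\|_{\Sigma_r},\qquad \Err=\|g\|\big(\|g\|+\E(g)^{1/2}\big),\qquad b_\alpha=(g)_{Z_\alpha^*}.
\]
By \eqref{P2}, $r^{-1}\|g\|_{\Sigma_{2r}}^2\le C\,\Err$.

\emph{Step 1: the commutator.} Differentiating $Bv=v\,(K*1_\Om)-K*(v1_\Om)$, we find
\begin{equation}\label{comm}
\nabla Bv=Bg+\mathcal Rv,\qquad \mathcal Rv(x)=\int_\Gamma K(x-y)(v(x)-v(y))N(y)\dd S(y).
\end{equation}
The function $\mathcal Rv$ vanishes outside $\Sigma_r$. We have $\int_\Gamma K(x-y)\dd S(y)\le Cr^{-3}$ and $\int_\Om K(x-y)\dd x\le Cr^{-2}$. With $\tilde v=v-(v)_{Z_\alpha^*}$, the Cauchy-Schwarz, Poincar\'e and trace inequalities give
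\begin{equation}\label{Rb}
\Big\|\int_\Gamma K(\cdot-y)|v-v(y)|\dd S(y)\Big\|_{Z_\alpha}^2\le Cr^{-6}\|\tilde v\|_{Z_\alpha}^2+Cr^{-5}\|\tilde v\|_{\Gamma_\alpha^*}^2\le Cr^{-4}\|g\|_{Z_\alpha^*}^2 .
\end{equation}
In particular $\|\nabla Bv\|\le Cr^{-2}\|g\|$, which is the first assertion.

Let $g^\top=Pg$ and $P'=P(y)-P(x)$. Then
\begin{multline*}
\big((P^2g)(x)-(P^2g)(y)\big)\cdot(g(x)-g(y))=|g^\top(x)-g^\top(y)|^2\\
+(g^\top(x)-g^\top(y))\cdot P'g(y)-g^\top(y)\cdot P'(g(x)-g(y)).
\end{multline*}
The last two terms are bounded by $C|x-y||g(y)|\big(|g(x)-g(y)|+|x-y||g(y)|\big)$. Hence
\begin{equation}\label{bulk}
(Qg,Bg)\ge\E(g)+\Lambda\E(Pg)-C\Lambda\,\Err .
\end{equation}

\emph{Step 2: splitting the boundary term.} For $x\in\Sigma_r$ and $y\in\Gamma\cap\BB_r(x)$ we have $Q(x)N(y)=N(x)+O(\Lambda r)$, because $P(x)N(x)=0$. Thus the large weight enters the boundary term only at lower order. Write $v_s(p)=v(p+sN(p))$, so that $N\cdot g=\partial_sv_s$, and split
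\[
v(x)-v(y)=(v_s(p)-v_0(p))+(v_0(p)-v_0(y)).
\]
From \eqref{Rb} and \eqref{M1} we obtain
\begin{equation}\label{split}
(Qg,\mathcal Rv)\ge\mathcal M-X\|\mathcal Tv_0\|_{\Sigma_r}-C\Lambda\,\Err,
\end{equation}
where
\[
\mathcal M=\int_\Gamma\int_0^rk(s)(v_s-v_0)\,\partial_sv_s\dd s\dd S,\qquad
\mathcal Tf(x)=\int_\Gamma K(x-y)\big(f(p(x))-f(y)\big)\dd S(y).
\]
Indeed, replacing $Q(x)N(y)$ by $N(x)$ costs at most $C\Lambda r^{-1}\|g\|_{\Sigma_{2r}}^2$. The factors $1+O(r)$ in \eqref{M1} and in the volume element cost at most $Cr^{-1}X^2$.

\emph{Step 3: the normal part.} By \eqref{marg}, $\lambda=-\mathrm dk$ is a nonnegative measure on $(0,r]$ with $\int s\dd\lambda\le Cr^{-2}$ and $\int s^2\dd\lambda\ge2/r$. Integration by parts gives
\[
\mathcal M=\frac12\int_\Gamma\int(v_s-v_0)^2\dd\lambda(s)\dd S\ge0 .
\]
Let $\beta(p)$ be the mean of $\partial_sv_s(p)$ over $s\in(0,r)$, and let $W=\int_\Gamma\int_0^r|\partial_sv_s-\beta|^2$. Since $N\cdot b_\alpha$ is constant on normal segments, \eqref{P1} gives $W\le Cr^2\E(g)$. Integrate the inequality
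\[
s^2\beta^2\le2(v_s-v_0)^2+2s\int_0^r|\partial_tv_t-\beta|^2\dd t
\]
with respect to $\mathrm d\lambda\dd S$. This yields $r^{-1}\|\beta\|_\Gamma^2\le C(\mathcal M+r^{-2}W)$. As $X^2\le C(r\|\beta\|_\Gamma^2+W)$, we conclude that
\begin{equation}\label{normal}
r^{-2}X^2\le C\big(\mathcal M+\E(g)\big).
\end{equation}

\emph{Step 4: the tangential part.} As in \eqref{Rb}, $\|\mathcal Tf\|_{Z_\alpha}^2\le Cr^{-5}\|f\|_{\Gamma_\alpha^*}^2$. Moreover $\mathcal T$ annihilates constants, and \eqref{M1} gives $|\mathcal T(a\cdot y)|\le C|a|/r$ for $a\in\R^d$.

Fix $\eta\in(0,1)$ and let $f=(\eta r)^{-1}\int_0^{\eta r}v_s\dd s$. Then $\|v_0-f\|_\Gamma^2\le C\eta rX^2$, so
\[
\|\mathcal T(v_0-f)\|_{\Sigma_r}\le C\eta^{1/2}r^{-2}X .
\]
For a unit vector $\tau$ tangent to $\Gamma$ we have $\partial_\tau v_s=Pg\cdot\tau+O(r|g|)$. With $a_\alpha=(Pg)_{Z_\alpha^*}$, it follows that
\[
\|\nabla_\Gamma(f-a_\alpha\cdot y)\|_{\Gamma_\alpha^*}^2\le\frac C{\eta r}\Big(\|Pg-a_\alpha\|_{Z_\alpha^*}^2+r^2\|g\|_{Z_\alpha^*}^2\Big).
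\]
Poincar\'e's inequality on $\Gamma_\alpha^*$ and the three properties of $\mathcal T$ give
\[
\|\mathcal Tf\|_{Z_\alpha}^2\le C\eta^{-1}r^{-4}\Big(\|Pg-a_\alpha\|_{Z_\alpha^*}^2+r^2\|g\|_{Z_\alpha^*}^2\Big).
\]
Summing with the help of \eqref{P1} and using Young's inequality, we arrive at
\begin{equation}\label{tang}
X\|\mathcal Tv_0\|_{\Sigma_r}\le C\eta^{1/2}r^{-2}X^2+C\eta^{-3/2}\big(\E(Pg)+\|g\|^2\big).
\end{equation}

\emph{Step 5: proof of \eqref{G1}.} By \eqref{bulk}, \eqref{split} and \eqref{tang},
\[
(Qg,\nabla Bv)\ge\E(g)+\mathcal M-C\eta^{1/2}r^{-2}X^2+(\Lambda-C\eta^{-3/2})\E(Pg)-C_{\Lambda,\eta}\Err,
\]
where $C$ is independent of $\eta$ and $\Lambda$. By \eqref{normal}, we can fix $\eta$ so that the third term is at least $-\frac12(\E(g)+\mathcal M)$. We then fix $\Lambda$ so that the fourth term is nonnegative. Finally $C_{\Lambda,\eta}\Err\le\frac14\E(g)+C\|g\|^2$, and one more application of \eqref{normal} proves \eqref{G1}.

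\emph{Step 6: proof of \eqref{G2} and \eqref{G3}.} For $x\in\Om\setminus\Sigma_r$, the symmetry of $K$ gives
\begin{equation}\label{second}
Bv(x)=-\frac12\int K(z)\int_0^1z\cdot\big(g(x+tz)-g(x+tz-z)\big)\dd t\dd z .
\end{equation}
Hence $\|Bv\|_{\Om\setminus\Sigma_r}^2\le C\E(g)$. On $Z_\alpha^*$, the function $v$ differs from an affine function with gradient $b_\alpha$ by a remainder of norm at most $Cr\|g-b_\alpha\|_{Z_\alpha^*}$. Using \eqref{M2} for the affine function and \eqref{mass} for the remainder, we get
\[
\|Bv\|_{Z_\alpha}\le Cr^{-1}\big(\|g-b_\alpha\|_{Z_\alpha^*}+\|N\cdot g\|_{Z_\alpha}\big)+C\|g\|_{Z_\alpha^*}.
\]
Now \eqref{P1} yields \eqref{G2}. Consequently $\E(v)\le\|v\|\|Bv\|\le C\|v\|G(v)^{1/2}$, while $r^2\E(v)\le C\|v\|^2$ by \eqref{mass}. Both inequalities in \eqref{G3} follow from these two bounds and \eqref{P3}.
\end{proof}

Away from the boundary the weight $Q$ is not needed.

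\begin{lemma}\label{interior}
Let $0<\delta\le1$ and $\zeta=\min\{1,(s/\delta-1)_+\}$, with $\zeta=1$ on the torus. For every $\eps$-admissible kernel and every $v\in H^1(\Om)$,
\[
(\zeta^2\nabla v,\nabla Bv)\ge c\|\zeta Bv\|^2-C\delta^{-2}\|\nabla v\|^2 .
\]
\end{lemma}

\begin{proof}
Again we may assume that $K$ is elementary of range $r$. Let $g=\nabla v$. If $r>\delta$, the claim follows from $\|\nabla Bv\|\le Cr^{-2}\|g\|$ and $\|Bv\|^2\le Cr^{-2}\E(v)\le Cr^{-2}\|g\|^2$. If $r\le\delta$, then $\zeta$ vanishes on $\Sigma_r$, and \eqref{comm} gives
\[
(\zeta^2g,\nabla Bv)=\E(\zeta g)-\frac12\iint K(x-y)(\zeta(x)-\zeta(y))^2g(x)\cdot g(y)\ge\E(\zeta g)-C\delta^{-2}\|g\|^2 .
\]
Multiply \eqref{second} by $\zeta(x)$, and replace $\zeta(x)$ by its values at $x+tz$ and $x+tz-z$, with errors at most $|z|/\delta$. This gives $\|\zeta Bv\|^2\le C\E(\zeta g)+C\delta^{-2}\|g\|^2$.
\end{proof}

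For vector-valued $v$, we define $G(v)$ by summing over the components. Applying \eqref{G1} and Lemma~\ref{interior} to the components of $\cc^{1/2}v$ shows that both remain true with $\cc Bv$ in place of $Bv$ on their left-hand sides.

The last lemma is needed only for Theorem~\ref{T3}. The order $\eps^{1/2}$ in its first estimate is due to Abels and Hurm \cite{AH}.

\begin{lemma}\label{consist}
Let $V\in C^5(\overline\Om)$ satisfy $\partial_\nu V=0$, and let $\varrho=BV+\Delta V$. Then, for all $v\in H^1(\Om)$,
\[
\|\varrho\|\le C\omega_\eps\|V\|_{C^5},\qquad |(Q\nabla v,\nabla\varrho)|\le C\omega_\eps\|V\|_{C^5}G(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is elementary of range $r$ and that $\|V\|_{C^5}\le1$. Outside $\Sigma_r$, Taylor's formula gives $|\varrho|+|\nabla\varrho|\le Cr^2$. This settles the case of the torus.

In $\Sigma_r$ we have $N\cdot\nabla V=O(r)$, so $|\varrho|\le C$ by \eqref{M2}. Also $|B\nabla V|\le C/r$. For $y\in\Gamma\cap\BB_r(x)$ we have $V(x)-V(y)=-\nabla V(p)\cdot(y-p)+O(r^2)$ and $N(y)=N(p)+O(r)$, so \eqref{M1} gives $|\mathcal RV|\le C/r$. Hence $\|\varrho\|\le Cr^{1/2}$ and $\|\nabla\varrho\|\le Cr^{-1/2}$.

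With $g=\nabla v$ and $\bar g$ as in \eqref{P4},
\[
(Qg,\nabla\varrho)=(Q(g-\bar g),\nabla\varrho)-(\dv(Q\bar g),\varrho)-\int_\Gamma\varrho\,\bar g\cdot N\dd S .
\]
The first two terms are bounded by $Cr^{1/2}G^r(v)^{1/2}$. So is the third, since
\[
\|\bar g\cdot N\|_\Gamma^2\le Cr^{-1}\|\bar g\cdot N\|_{\Sigma_r}^2+Cr\|\bar g\|_{H^1}^2\le CrG^r(v).\qedhere
\]
\end{proof}

\section{Solutions of the nonlocal system}\label{s4}

This section contains the proof of Theorem~\ref{T1}. Constants may now depend also on $T,n,L,A,\cc$.

\subsection{The dissipation}
Let $u\in\A\cap H^1$. Since $\nabla u_i=0$ a.e.\ on $\{u_i=0\}$, we set $\nabla u_i/u_i=0$ there. Define
\[
\xi_i=\frac{\nabla u_i}{u_i}+\nabla q_i-\sum_ju_j\nabla q_j,\qquad \mathfrak d=\sum_iu_i|\xi_i|^2,\qquad I=\sum_i\int_\Om\frac{|\nabla u_i|^2}{u_i}.
\]
Then $\sum_iu_i\xi_i=0$, $F_{ij}=u_iu_j(\xi_i-\xi_j)$ and $\mathfrak d=\frac12\sum_{i,j}u_iu_j|\xi_i-\xi_j|^2$. Therefore
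\begin{equation}\label{Dd}
c\int_\Om\mathfrak d\le D\le C\int_\Om\mathfrak d,\qquad |F_{ij}|\le C(u_i\mathfrak d)^{1/2}.
\end{equation}

\begin{lemma}\label{static}
There is $\eps_0>0$ such that, for $\eps\le2\eps_0$, every $u\in\A\cap H^1$ with $I<\infty$ satisfies
\[
I+G(u)\le C(1+D).
\]
\end{lemma}

\begin{proof}
Since $\sum_i\nabla u_i=0$ and $Q\ge\mathrm{Id}$, inequality \eqref{G1} gives
\[
C(ID)^{1/2}\ge\sum_i(Q\nabla u_i,\xi_i)\ge I+(Q\nabla u,\nabla q)\ge I+cG(u)-C\|\nabla u\|^2 .
\]
For small $\eps$, the last term is absorbed by the first inequality in \eqref{G3}. Young's inequality concludes the proof.
\end{proof}

\subsection{Time-discrete approximation}
We use a Galerkin version of the boundedness-by-entropy method \cite{BDPS,J}, in which $u$ is recovered from a potential by minimization, as in \cite{EMP,DMPZ}.

Fix $\eps\le\eps_0$. Convolving $K$ with radially nonincreasing mollifiers and normalizing, we obtain smooth $2\eps$-admissible kernels $K_m\to K$ in $L^1$. Let $B_m$ be the corresponding operators, and let $\tau=T/m$. Let $V_m$ be increasing finite-dimensional spaces of Lipschitz maps $\overline\Om\to\R^{n+1}$ whose union is dense in $H^1$. Set
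\[
E^c(u)=\int_\Om h(u)+\frac12(u,\cc B_mu).
\]

For $w\in V_m$, let $u=u[w]$ be the minimizer over $\A$ of the strongly convex functional $E^c(u)-(w,u)$. It depends continuously on $w$ in $L^2$. By convexity, $u(x)$ minimizes $v\mapsto h(v)+(\cc B_mu-w)(x)\cdot v$ on the simplex for a.e.\ $x$. Hence the $u_i$ are bounded away from zero, and
\[
\ln u+a\,\cc u-\cc K_m*(u1_\Om)-w\in\R\,(1,\dots,1),\qquad a=K_m*1_\Om\ge0 .
\]
Subtract these relations at two points $x,y$ and multiply by $u(x)-u(y)$. The term $\ln u$ contributes at least $|u(x)-u(y)|^2$, and both convolutions are Lipschitz. Thus $u[w]$ is Lipschitz, locally uniformly in $w$. Its flux \eqref{flux} for the kernel $K_m$ is $J=M(u)\nabla(w-Au)$.

Given $u^l\in\A$, we look for $w\in V_m$ such that $u=u[w]$ satisfies
\begin{equation}\label{scheme}
\tau^{-1}(u-u^l,\varphi)+(J,\nabla\varphi)+\tau(w,\varphi)=0\qquad\text{for all }\varphi\in V_m .
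\end{equation}
The left-hand side is continuous in $w$. By minimality, $(u-u^l,w)\ge E^c(u)-E^c(u^l)$. By Lemma~\ref{static} and \eqref{G3}, after decreasing $\eps_0$,
\[
(J,\nabla w)=D+(J,\nabla Au)\ge\tfrac12D-C\|\nabla u\|^2\ge\tfrac14D-C .
\]
For $\varphi=w$, the left-hand side of \eqref{scheme} is therefore at least
\begin{equation}\label{coerc}
\tau^{-1}\big(E^c(u)-E^c(u^l)\big)+\tfrac14D+\tau\|w\|^2-C .
\end{equation}
This is positive for large $\|w\|$, so Brouwer's theorem gives a solution. We set $u^{l+1}=u[w]$ and iterate, starting from $u^0$.

Let $u^{(m)},w^{(m)},J^{(m)}$ be the piecewise constant interpolants. The expression \eqref{coerc} is nonpositive at each step, and $|E^c|\le C(1+\|K\|_{L^1})$ on $\A$. Summing over $l$ and using Lemma~\ref{static}, we find that $u^{(m)}$ is bounded in $L^2(0,T;H^1)$, and that $J^{(m)}$ and $\tau^{1/2}w^{(m)}$ are bounded in $L^2(0,T;L^2)$. For fixed $\varphi\in\bigcup_mV_m$ and large $m$, \eqref{scheme} gives
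\[
|(u^{(m)}(t)-u^{(m)}(t'),\varphi)|\le C_{\varphi,K}(|t-t'|+\tau)^{1/2}.
\]
Along a subsequence, therefore, $u^{(m)}(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, and $u(0)=u^0$. Together with the $H^1$ bound, Ehrling's lemma gives strong convergence in $L^2(0,T;L^2)$.

Consequently $B_mu^{(m)}\to Bu$ in $L^2(0,T;L^2)$. By Proposition~\ref{garding} this convergence is also weak in $L^2(0,T;H^1)$. Each term in \eqref{flux} is a polynomial in $u^{(m)}$ times a weakly convergent gradient, so $J^{(m)}$ converges weakly to the flux of $u$. Passing to the limit in \eqref{scheme} yields \eqref{weak}, and the existence part of Theorem~\ref{T1} is proved.

\subsection{A priori estimates}
Let now $u$ be an arbitrary solution, with $\eps\le\eps_0$. We use the chain rule
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\int_\Om\zeta^2\psi(u)=-\sum_i\big(J_i,\nabla(\zeta^2\partial_i\psi(u))\big),
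\end{equation}
valid for Lipschitz $\zeta$ and for $\psi$ smooth near the simplex, as one sees by mollifying in time. Put
\[
\gamma_i(u)=\Big(\sum_jL_{ij}u_j\Big)^{-1}.
\]
These functions are smooth and positive near the simplex.

\begin{lemma}\label{energy}
We have $I,D\in L^1(0,T)$ and $\frac{\mathrm d}{\mathrm dt}E_\eps(u)=-D$.
\end{lemma}

\begin{proof}
By \eqref{flux}, $J_i=\gamma_i^{-1}\nabla u_i+u_i\,O(|\nabla u|+|\nabla q|)$. Use \eqref{chain} with $\zeta=1$ and $\psi=\sum_i(u_i+\sigma)\ln(u_i+\sigma)$, where $\sigma\in(0,1)$. It shows that $\int_0^T\int_\Om|\nabla u_i|^2/(u_i+\sigma)$ is bounded independently of $\sigma$. Thus $I$, and hence $D$, is integrable. Dominated convergence as $\sigma\to0$ gives
\begin{equation}\label{hchain}
\frac{\mathrm d}{\mathrm dt}\int_\Om h(u)=-\sum_i(J_i,\nabla u_i/u_i).
\end{equation}
Since $\cc B-A$ is symmetric on $L^2$ and bounded on $H^1$, the quadratic part of the energy has derivative $-(J,\nabla q)$. As $\sum_iJ_i=0$, the two derivatives add up to $-\sum_i(J_i,\xi_i)=-D$.
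\end{proof}

Unless the $L_{ij}$ with $i\ne j$ coincide, differentiating $\int h(u)$ does not produce the form $(\nabla u,\cc\nabla Bu)$. However, near the face $\{u_i=0\}$ the flux $J_i$ equals $u_i\xi_i/\gamma_i$ to leading order. Inserting the weights $\gamma_i$ therefore restores this form, up to terms of lower order.

\begin{lemma}\label{entropy}
Let $\delta$ and $\zeta$ be as in Lemma~\ref{interior}. For $0\le t_1<t_2\le T$,
\[
\int_{t_1}^{t_2}\|\zeta Bu\|^2\le C+C\int_{t_1}^{t_2}\Big(D^{1/2}I^{1/4}\|\nabla u\|^{1/2}+\delta^{-1}D^{1/2}+\delta^{-2}\|\nabla u\|^2\Big).
\]
\end{lemma}

\begin{proof}
Use \eqref{chain} with $\psi=\sum_i\gamma_i(u)(u_i+\sigma)\ln(u_i+\sigma)$. Uniformly in $\sigma\in(0,1)$, we have $|\psi|\le C$, $|\partial_i\psi|\le C(1+|\ln u_i|)$ and
\[
\partial_i\partial_j\psi=\delta_{ij}\frac{\gamma_i}{u_i+\sigma}+O(1+|\ln u_i|+|\ln u_j|).
\]
By \eqref{Dd}, $(1+|\ln u_i|)|J_i|\le C\mathfrak d^{1/2}$. The terms containing $\nabla\zeta$ therefore contribute at most $C\delta^{-1}D^{1/2}$. The $O$-terms contribute at most
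\[
C\int_\Om\mathfrak d^{1/2}\sum_ju_j^{-1/4}|\nabla u_j|\le CD^{1/2}I^{1/4}\|\nabla u\|^{1/2}.
\]
In the remaining term we let $\sigma\to0$, by dominated convergence. On $\{u_i>0\}$,
\[
\frac{\gamma_iJ_i}{u_i}=\xi_i-\gamma_i\sum_jL_{ij}u_j\xi_j=\xi_i+O(\mathfrak d^{1/2}).
\]
The error here is bounded in the same way as the $O$-terms. Finally, by Lemma~\ref{interior},
\[
\sum_i(\zeta^2\nabla u_i,\xi_i)\ge(\zeta^2\nabla u,\nabla q)\ge c\|\zeta Bu\|^2-C\delta^{-2}\|\nabla u\|^2 .
\]
Integration in time gives the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Let $e(t)=E_\eps(u(t))+C_0$, with $C_0$ chosen so that $e\ge1$ and $e$ is comparable to $1+\E(u)$. Then $e'=-D$. Since $\E(u)\le C\|Bu\|$, Lemma~\ref{static}, \eqref{G2} and \eqref{G3} give
\begin{equation}\label{all}
e^2+e\|\nabla u\|^2+\|Bu\|^2+I+G(u)\le C(1+D)\qquad\text{for a.e. }t .
\end{equation}
In particular $e'\le C-ce^2$, whence
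\begin{equation}\label{rough}
e(t)+\int_t^T(1+D)\le C/t .
\end{equation}

To improve this, fix $t\le T/2$ and put $e_*=e(2t)$ and $\delta=e_*^{-1/4}$. On $[t,2t]$ we have $e\ge e_*$, and so $\|\nabla u\|^2\le C\delta^4(1+D)$ by \eqref{all}. Using also $\delta^{-1}D^{1/2}\le\delta D+\delta^{-3}$ and $\delta^{-3}\le e_*$, we see that the integrand on the right-hand side of Lemma~\ref{entropy} is at most $C\delta(1+D)+Ce_*$. Moreover, since $|\Sigma_{2\delta}|\le C\delta$,
\[
\E(u)\le\int_\Om|Bu|\le C\|\zeta Bu\|+C\delta^{1/2}\|Bu\|.
\]
Square this inequality and integrate over $[t,2t]$. With Lemma~\ref{entropy}, \eqref{all} and \eqref{rough} we obtain
\[
te_*^2\le C+Cte_*+C\delta\int_t^{2t}(1+D)\le C+\frac{C\delta}t\le\frac{C\delta}t .
\]
The last step uses $\delta\ge ct^{1/4}\ge c't$. Thus $e_*^{9/4}\le Ct^{-2}$, that is, $e(t)\le Ct^{-8/9}$ on $(0,T]$. As $e(t)\le e(0)$ as well, \eqref{all} gives
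\begin{equation}\label{full}
e(t)+\int_t^T\big(D+G(u)\big)\le C\min\{t^{-8/9},1+\E(u^0)\}.
\end{equation}
This implies \eqref{smooth}. Finally, $\int_t^{2t}D^{1/2}\le(te(t))^{1/2}\le Ct^{1/18}$. Summing over dyadic intervals and using \eqref{Dd} proves \eqref{trace0}.
\end{proof}

\section{The local limit}\label{s5}

\subsection{Convergence for arbitrary data}

\begin{proof}[Proof of Theorem~\ref{T2}]
We extract subsequences without relabelling, using a diagonal argument in $t_0$. If the initial energies are bounded, then \eqref{full} is uniform down to $t=0$, and all that follows holds with $t_0=0$.

\emph{Step 1: compactness.} By \eqref{weak}, \eqref{smooth} and \eqref{trace0}, the maps $u_\eps:[0,T]\to(H^1)'$ are equicontinuous. They take values in the compact set $\A\subset(H^1)'$. Hence $u_\eps\to u$ in $C([0,T];(H^1)')$, and $u(0)=u^0$.

For $t\ge t_0$, choose $r\le\eps$ in \eqref{mix} with $\E^r(u_\eps(t))\le\E_\eps(u_\eps(t))$. By \eqref{P4} and \eqref{smooth}, $u_\eps(t)$ lies within $L^2$-distance $C\eps$ of a fixed ball of $H^1$. Thus $u\in L^\infty(t_0,T;H^1)$, and Ehrling's lemma gives $u_\eps\to u$ in $C([t_0,T];L^2)$.

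Next choose $r\le\eps$ with $\int_{t_0}^TG^r(u_\eps)\le\int_{t_0}^TG(u_\eps)$, and let $g_\eps=\nabla u_\eps$. By \eqref{P4} and \eqref{full}, $\bar g_\eps$ is bounded in $L^2(t_0,T;H^1)$, and $g_\eps-\bar g_\eps\to0$ in $L^2(t_0,T;L^2)$. Also $g_\eps\to\nabla u$ in $L^2(t_0,T;H^{-1})$, where $H^{-1}=(H_0^1)'$. Ehrling's lemma for $H^1\subset L^2\subset H^{-1}$ now shows that
\[
u\in L^2(t_0,T;H^2),\qquad u_\eps\to u\quad\text{strongly in }L^2(t_0,T;H^1).
\]

\emph{Step 2: the Neumann condition.} By \eqref{smooth}, $B_\eps u_\eps\rightharpoonup f$ weakly in $L^2(t_0,T;L^2)$ for some $f$. By \eqref{BBM}, polarization and Step 1,
\[
\int_{t_0}^T(f,\varphi)=\lim_{\eps\to0}\int_{t_0}^T(B_\eps u_\eps,\varphi)=\int_{t_0}^T(\nabla u,\nabla\varphi)\qquad\text{for all }\varphi\in L^2(t_0,T;H^1).
\]
The test functions are unrestricted on $\Gamma$. Therefore $f=-\Delta u$ and $\partial_\nu u=0$.

\emph{Step 3: the flux.} By \eqref{Dd} and \eqref{smooth}, $F_{\eps,ij}\rightharpoonup F_{ij}$ weakly in $L^2(t_0,T;L^2)$. The bound \eqref{trace0} passes to the limit, so $F_{ij}\in L^1(0,T;L^2)$, and \eqref{weak} holds for $u$. Identity \eqref{Fweak} holds for $u_\eps$, by integration by parts. In it, $q_\eps$ converges weakly in $L^2(t_0,T;L^2)$ by Step 2. The products $u_{\eps,i}u_{\eps,j}$ converge strongly in $L^2(t_0,T;H^1)$, by Step 1 and the uniform bound on $u_\eps$. Hence \eqref{Fweak} holds for $u$.

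\emph{Step 4: the energy inequality.} For a.e.\ $t$ we have $u_\eps(t)\to u(t)$ in $H^1$, and so $E_\eps(u_\eps(t))\to E_0(u(t))$ by \eqref{BBM}. The integrated dissipation is lower semicontinuous, because
\[
\iint\frac{|F_{ij}|^2}{u_iu_j}=\sup_{\eta\in L^\infty}\iint\big(2F_{ij}\cdot\eta-u_iu_j|\eta|^2\big).
\]
Lemma~\ref{energy} therefore gives the inequality for a.e.\ $s<t$, and also for $s=0$ when the initial energies converge. It extends to all $t>s$, since $u$ is continuous in $L^2$ for positive times and $E_0$ is lower semicontinuous.
\end{proof}

\subsection{Rates of convergence}
We use the relative energy method; compare \cite{HJT,AH}. The control of second derivatives will come from a relative version of Lemma~\ref{static}.

\begin{proof}[Proof of Theorem~\ref{T3}]
Constants may now depend on $U$. Write $u=u_\eps$ and
\begin{gather*}
f_i=u_i/U_i,\qquad \mu^U=\ln U-AU-\cc\Delta U,\\
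\varrho=BU+\Delta U,\qquad \Theta=\cc(Bu+\Delta U)=\cc(Bw+\varrho).
\end{gather*}
By Lemma~\ref{consist} and \eqref{G2},
\begin{equation}\label{theta}
\|\varrho\|+\|\partial_t\varrho\|\le C\omega_\eps,\qquad \|\Theta\|\le CG(w)^{1/2}+C\omega_\eps .
\end{equation}
Let $\Xi_i=\nabla f_i/f_i+\nabla(\Theta-Aw)_i$, with $\nabla f_i/f_i=0$ on $\{u_i=0\}$. Then $J=M(u)(\Xi+\nabla\mu^U)$. We put $\hat D=(\Xi,M(u)\Xi)$.

\emph{Step 1: the relative energy.} Define
\[
\mathcal H=\sum_i\int_\Om u_i\ln f_i+\frac12(w,\cc Bw)+(w,\cc\varrho).
\]
Since $\frac12|w|^2\le\sum_iu_i\ln f_i\le C|w|^2$, the quantity $\mathcal H+C\omega_\eps^2$ is comparable to $\|w\|^2+\E(w)+\omega_\eps^2$ for a suitable $C$. From \eqref{hchain} and the equations for $u$ and $U$,
\begin{align*}
\mathcal H'&=-(J,\nabla f/f+\nabla\Theta)+(M(U)\nabla\mu^U,\nabla f+\nabla\Theta)+(w,\cc\partial_t\varrho)\\
&=-\hat D-(M(u)\Xi,\nabla Aw)+\big(\nabla\mu^U,M(U)\nabla f-M(u)\nabla f/f\big)\\
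&\qquad+\big((M(U)-M(u))\nabla\mu^U,\nabla\Theta\big)+(w,\cc\partial_t\varrho).
\end{align*}
The second term in the last expression is at most $\frac12\hat D+C\|\nabla w\|^2$. The third is at most $C\|w\|\|w\|_{H^1}$, because
\[
\big(M(U)\nabla f-M(u)\nabla f/f\big)_i=\sum_jL_{ij}U_iU_j\big((1-f_j)\nabla f_i-(1-f_i)\nabla f_j\big).
\]
In the fourth we integrate by parts. No boundary term appears, since the no-flux condition and the positivity of $U$ imply $\partial_\nu(\mu_i^U-\mu_j^U)=0$. Thus
\begin{equation}\label{rel1}
\mathcal H'+\tfrac12\hat D\le C\|w\|_{H^1}^2+C\|\Theta\|\|w\|_{H^1}+C\omega_\eps^2 .
\end{equation}

\emph{Step 2: the relative dissipation.} Let $Y=\sum_jw_j\nabla\ln U_j$ and
\[
V_i=U_i\nabla f_i+u_iY=\nabla w_i+R_i,\qquad R_i=u_iY-w_i\nabla\ln U_i .
\]
Then $\sum_iV_i=0$ and $\|R\|_{H^1}\le C\|w\|_{H^1}$. The fields $QR_i$ are tangent to $\Gamma$, because $\partial_\nu U=0$. Let $\hat I=\sum_i\int_\Om U_i|\nabla f_i|^2/f_i$, which is finite for a.e.\ $t$ by Lemma~\ref{energy}. Subtracting $\sum_ju_j\Xi_j$ from each $\Xi_i$, we find
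\[
\sum_i(QV_i,\Xi_i)\le C(\hat I+\|w\|^2)^{1/2}\hat D^{1/2}.
\]
On the other hand, by \eqref{G1}, Lemma~\ref{consist} and \eqref{theta},
\begin{align*}
\sum_i(QV_i,\Xi_i)&\ge\hat I+(Q\nabla w,\cc\nabla Bw)+(Q\nabla w,\cc\nabla\varrho)-(\dv(QR),\Theta)-C\|w\|_{H^1}^2\\
&\ge\hat I+cG(w)-C\|w\|_{H^1}^2-C\omega_\eps^2 .
\end{align*}
Hence $G(w)\le C(\hat D+\|w\|_{H^1}^2+\omega_\eps^2)$. Insert this and \eqref{theta} into \eqref{rel1}, and absorb $\|\nabla w\|^2$ by means of \eqref{G3}. For small $\eps$ we obtain
\[
\mathcal H'+cG(w)\le C\|w\|^2+C\omega_\eps^2 .
\]
Gronwall's lemma and \eqref{theta} prove \eqref{rate}.

\emph{Step 3: optimality on the torus.} Suppose that $w/\eps^2\to0$ in $L^2(0,T;L^2)$ along a sequence. By \eqref{rate}, $\nabla w/\eps^2$ and $Bw/\eps^2$ are bounded in this space. They converge weakly to zero, as one sees by moving $\nabla$ or $B$ onto a smooth test function. Taylor's formula gives $\varrho/\eps^2\to-\kappa\Delta^2U$ uniformly, with $\kappa=\frac1{24}\int K_1(z)z_1^4\dd z>0$. Thus $\Theta/\eps^2\rightharpoonup-\kappa\cc\Delta^2U$.

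The difference $J-M(U)\nabla\mu^U$ is the sum of $M(u)\nabla\Theta$ and of terms linear in $(w,\nabla w)$, whose coefficients are bounded and converge in $L^2$. Subtract the equations for $u$ and $U$, divide by $\eps^2$, and pass to the limit in distributions. For the term containing $\Theta$ we integrate by parts and use that $M(u)\to M(U)$ in $L^2(0,T;H^1)$. The result is
\[
\dv\big(M(U)\nabla\cc\Delta^2U\big)=0 .
\]
Testing with $\cc\Delta^2U$ shows that all components of $\nabla\cc\Delta^2U$ coincide. The components of $\nabla\Delta^2U$ sum to zero, so $(\nabla\Delta^2U,\cc\nabla\Delta^2U)=0$. Therefore $U(t)$ is constant in space for every $t$, contrary to the assumption on $U(0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} H. Abels, C. Hurm, \emph{Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator}, arXiv:2307.02264.

\bibitem{AHK} H. Abels, C. Hurm, P. Knopf, \emph{Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels}, arXiv:2602.18183.

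\bibitem{AT} H. Abels, Y. Terasawa, \emph{Existence and nonlocal-to-local convergence for singular, anisotropic nonlocal Cahn-Hilliard equations}, arXiv:2512.01545.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{BDPS} M. Burger, M. Di Francesco, J.-F. Pietschmann, B. Schlake, \emph{Nonlinear cross-diffusion with size exclusion}, SIAM J. Math. Anal. 42 (2010), 2842--2871.

\bibitem{CES} J. A. Carrillo, C. Elbar, J. Skrzeczkowski, \emph{Degenerate Cahn-Hilliard systems: from nonlocal to local}, arXiv:2303.11929.

\bibitem{DMPZ} E. Davoli, G. Marino, J.-F. Pietschmann, N. Zamponi, \emph{Existence and local asymptotics for a system of cross-diffusion equations with nonlocal Cahn-Hilliard terms}, arXiv:2408.07396.

\bibitem{DRST} E. Davoli, H. Ranetbauer, L. Scarpa, L. Trussardi, \emph{Degenerate nonlocal Cahn-Hilliard equations: well-posedness, regularity and local asymptotics}, arXiv:1902.04469.

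\bibitem{DST} E. Davoli, L. Scarpa, L. Trussardi, \emph{Nonlocal-to-local convergence of Cahn-Hilliard equations: Neumann boundary conditions and viscosity terms}, arXiv:1908.00945.

\bibitem{DST2} E. Davoli, L. Scarpa, L. Trussardi, \emph{Local asymptotics for nonlocal convective Cahn-Hilliard equations with $W^{1,1}$ kernel and singular potential}, J. Differential Equations 289 (2021), 35--58.

\bibitem{EMP} V. Ehrlacher, G. Marino, J.-F. Pietschmann, \emph{Existence of weak solutions to a cross-diffusion Cahn-Hilliard type system}, arXiv:2007.00989.

\bibitem{ES1} C. Elbar, J. Skrzeczkowski, \emph{Degenerate Cahn-Hilliard equation: from nonlocal to local}, arXiv:2208.08955.

\bibitem{ES2} C. Elbar, J. Skrzeczkowski, \emph{Nonlocal-to-local convergence of the Cahn-Hilliard equation with degenerate mobility and the Flory-Huggins potential}, arXiv:2407.03844.

\bibitem{EG} C. M. Elliott, H. Garcke, \emph{On the Cahn-Hilliard equation with degenerate mobility}, SIAM J. Math. Anal. 27 (1996), 404--423.

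\bibitem{EG2} C. M. Elliott, H. Garcke, \emph{Diffusional phase transitions in multicomponent systems with a concentration dependent mobility matrix}, Physica D 109 (1997), 242--256.

\bibitem{GL} G. Giacomin, J. L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}, J. Stat. Phys. 87 (1997), 37--61.

\bibitem{HJT} X. Huo, A. J\"ungel, A. E. Tzavaras, \emph{Existence and weak-strong uniqueness for Maxwell-Stefan-Cahn-Hilliard systems}, arXiv:2205.06478.

\bibitem{J} A. J\"ungel, \emph{The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity 28 (2015), 1963--2001.

\bibitem{MRST} S. Melchionna, H. Ranetbauer, L. Scarpa, L. Trussardi, \emph{From nonlocal to local Cahn-Hilliard equation}, arXiv:1803.09729.

\bibitem{Ponce} A. C. Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. 6 (2004), 1--15.

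\end{thebibliography}

\end{document}
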